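\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\TN}{\mathbb{T}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal rates for nonlocal Isaacs equations]{Optimal Rates of Convergence in Periodic Homogenization of Nonconvex Nonlocal Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal exponent of convergence in the periodic homogenization of uniformly elliptic nonlocal Isaacs equations of order $\sigma\in(0,2)$, with kernels in the Caffarelli--Silvestre class. It equals $\sigma$ for $\sigma\le 2/3$, $1-\sigma/2$ for $2/3\le\sigma\le4/3$, and $1/3$ for $\sigma\ge4/3$. When $\sigma>1$ and a drift is allowed, it equals $\min\{\sigma-1,1/3\}$. The upper bound requires neither convexity nor regularity of the effective solution. The lower bound comes from an explicit multiscale construction.
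\end{abstract}

\maketitle

\noindent\textbf{AMS classification (2020):} 35B27, 35D40, 35J60, 35R09.

\section{Introduction}

The subject of this paper is the periodic homogenization of the stationary Isaacs equation
\begin{equation}\label{eq}
u^\epsilon+H(x,x/\epsilon,Du^\epsilon(x),u^\epsilon)=0\quad\text{for }x\in\RN,
\end{equation}
where $\epsilon\in(0,1)$. The Hamiltonian is nonlocal in its last argument and need not be convex or concave. We begin by specifying its form.

Fix the order $\sigma\in(0,2)$. Let $Y$ be the space of even functions $Z$ on $\RN$ with finite norm $\|Z\|=\int|Z(z)||z|^{-N-\sigma}dz$. For $\varphi\in C^2_b(\RN)$, the second difference
\[
\delta\varphi(x,z)=\tfrac12\big(\varphi(x+z)+\varphi(x-z)\big)-\varphi(x)
\]
defines an element $\delta\varphi(x)$ of $Y$. We take $H(x,y,p,\varphi)=-F(x,y,p,\delta\varphi(x))$, where $y$ belongs to the flat torus $\TN$ and
\begin{equation}\label{F}
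F(x,y,p,Z)=\inf_{a}\sup_{b}\Big\{\int_{\RN}Z(z)K^{ab}(y,z)\,dz+f^{ab}(x,y)\cdot p+l^{ab}(x,y)\Big\}.
\end{equation}
The index sets are arbitrary, and the kernels are even and comparable to $|z|^{-N-\sigma}$. Equation \eqref{eq} describes the value of a zero-sum game in which two players control a jump process in a rapidly oscillating medium. With one player it is a Hamilton--Jacobi--Bellman equation.

The effective operator is defined by a \textsl{cell problem}. Given $J=(x,p,X)\in\RN\times\RN\times Y$, there is a unique constant $\bar F(J)$ such that
\begin{equation}\label{cp}
F\big(x,\xi/\epsilon,p,X+\delta w(\xi)\big)=\bar F(J)\quad\text{for }\xi\in\RN
\end{equation}
has an $\epsilon\mathbb Z^N$-periodic solution $w$. The \textsl{effective problem} is
\begin{equation}\label{eff}
\bar u-\bar F(x,D\bar u(x),\delta\bar u(x))=0\quad\text{for }x\in\RN .
\end{equation}
If the kernels are homogeneous of degree $-(N+\sigma)$ in $z$, the substitution $w=\epsilon^\sigma W(\xi/\epsilon)$ turns \eqref{cp} into the usual cell problem on $\TN$, and $\bar F$ does not depend on $\epsilon$. For general kernels it may depend on $\epsilon$, and we allow this. Our aim is to find the best exponent $\theta$ in the estimate $\|u^\epsilon-\bar u\|_\infty\le C\epsilon^\theta$.

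\medskip

Periodic homogenization of fully nonlinear equations goes back to Lions, Papanicolaou and Varadhan \cite{LPV} and Evans \cite{Ev92}. Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $\epsilon^{1/3}$ for first-order equations. For uniformly elliptic second-order equations, algebraic rates are due to Camilli and Marchi \cite{CM} in the convex case and to Caffarelli and Souganidis \cite{CSo}, with a nonexplicit exponent, in the nonconvex case. Sprekeler and Tran \cite{ST} treat Isaacs equations under a Cordes condition.

In the nonlocal setting, qualitative results were proved in \cite{Ar,Sch,BCT}, and those of Schwab \cite{Sch} include Isaacs equations. For rates in linear symmetric problems see \cite{CCKW,KNW}. The closest works to ours are the following two. Rodr\'iguez-Paredes and Topp \cite{RPT} proved an algebraic rate for Bellman equations with $\sigma\in(1,2)$. Ciomaga, Rodr\'iguez-Paredes and Topp \cite{CRT} treated Bellman equations without drift for all $\sigma\in(0,2)$, with H\"older data and kernels that also depend on the slow variable. Their exponent is $\sigma\alpha/(2+\alpha)$, where $\alpha$ is below an Evans--Krylov exponent depending on the dimension and the ellipticity, and they leave its optimality open. Both proofs use $\bar u\in C^{\sigma+\alpha}$ as a test function, and this is why they need convexity.

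\medskip

We remove convexity and identify the best exponent that holds for all ellipticity constants. The proof of the upper bound never differentiates $\bar u$. We first subtract from $u^\epsilon$ a corrector whose parameters are mollified at a scale comparable to $\epsilon$. The resulting function and $\bar u$ both lie between the solutions of two equations with bounded kernels and no fast variable. This step is in the spirit of the approximate solutions of \cite{CSo}; correctors with mollified parameters also appear in \cite{JLTT}. We then join the two equations by a segment and linearize along it, as in the adjoint method of Evans \cite{Ev10}.

If $\phi$ solves one of the intermediate equations, then $D\phi$ solves the linearized equation with a bounded right-hand side. We use this in two ways. The convexity of $|p|^2$ gives the exponent $1-\sigma/2$. Moreover, $x$ solves the same kind of equation, and $(x,D\phi)$ takes values in an $N$-dimensional graph in $\R^{2N}$. Testing with a convex function whose Monge--Amp\`ere measure lies near this graph, following an idea of Aleksandrov and Krylov (see \cite{Kr}), gives the exponent $1/3$. A single family of examples shows that the better of these two bounds cannot be improved.

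\medskip

Section \ref{sec:main} contains the assumptions and the main results. Section \ref{sec:bdd} collects estimates for operators with bounded kernels, and Section \ref{sec:cell} treats the cell problem. The rate is proved in Section \ref{sec:rate} and its optimality in Section \ref{sec:opt}.

\section{Assumptions and Main results}\label{sec:main}

Let $0<\lambda\le\Lambda$ and $d(x)=\log(1+|x|)$. A parameter $\beta\in\{0,1\}$ records whether a drift is allowed, and we require $\beta=0$ if $\sigma\le1$. We assume the following for all $a,b$.
\begin{itemize}
\item[(A1)] $K^{ab}(y,\cdot)$ is measurable and even, and
\[
\lambda\le|z|^{N+\sigma}K^{ab}(y,z)\le\Lambda,\qquad |K^{ab}(y,z)-K^{ab}(y',z)|\le\frac{\Lambda|y-y'|}{|z|^{N+\sigma}}.
\]
\item[(A2)] $f^{ab}$ is Lipschitz and $|f^{ab}|+|Df^{ab}|\le\beta\Lambda$.
\item[(A3)] $|F(x,y,0,0)|\le\Lambda$ and $|l^{ab}(x,y)-l^{ab}(x',y')|\le\Lambda\big(d(x-x')+|y-y'|\big)$.
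\end{itemize}
Uniformly bounded and uniformly Lipschitz costs satisfy (A3).

Solutions are bounded continuous viscosity solutions; see \cite{BI,CS09} for the equivalent definitions. Both \eqref{eq} and \eqref{eff} have a unique solution (Remark \ref{rem:wp}). Set
\[
\theta_*=\begin{cases}\sigma,&0<\sigma\le2/3,\\ 1-\sigma/2,&2/3\le\sigma\le4/3,\\ 1/3,&4/3\le\sigma<2,\end{cases}\quad\text{if }\beta=0,
\]
and $\theta_*=\min\{\sigma-1,1/3\}$ if $\beta=1$.

\begin{theorem}\label{thm:rate}
Assume (A1)--(A3) and let $0<\theta<\theta_*$. There is $C=C(N,\sigma,\lambda,\Lambda,\theta)$ such that the solutions of \eqref{eq} and \eqref{eff} satisfy
\[
|u^\epsilon(x)-\bar u(x)|\le C\epsilon^\theta\quad\text{for all }x\in\RN,\ \epsilon\in(0,1).
\]
If $\sigma\le4/3$ and $\sigma\ne2/3$, this also holds for $\theta=\theta_*$.
\end{theorem}

The second result shows that $\theta_*$ is optimal for every order.

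\begin{theorem}\label{thm:opt}
Let $N\ge2$, let $\sigma$ and $\beta$ be as above, and let $\theta>\theta_*$. There is an operator \eqref{F} satisfying (A1)--(A3) for some $\lambda,\Lambda$, whose effective operator does not depend on $\epsilon$, such that
\[
\limsup_{\epsilon\to0}\ \epsilon^{-\theta}\|u^\epsilon-\bar u\|_\infty=\infty .
\]
\end{theorem}

We write $M^+Z=\Lambda\|Z^+\|-\lambda\|Z^-\|$ and $M^+g(x)=M^+(\delta g(x))$. We use the following standard fact \cite[Lemma 3.3]{CS09}, whose proof needs only ellipticity. If a subsolution $u$ is touched from above at $x$ by a $C^2$ function, then $\delta u(x)\in Y$ and the inequality holds at $x$ pointwise, with the gradient of the test function. The symmetric statement holds for supersolutions.

\section{Estimates for Operators with Bounded Kernels}\label{sec:bdd}

Let $\eta\ge0$ be a smooth even mollifier supported in $B_1$. For $0<\rho\le1$ put $g_\rho=g*\eta_\rho$ and
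\[
\omega_\rho(z)=(\rho+|z|)^{-N-\sigma},\qquad [g]_x=\int|g(x+z)-g(x)|\,\omega_\rho(z)\,dz .
\]
Direct computation gives
\begin{equation}\label{moll}
\|\delta g_\rho(x)\|+\rho^{1-\sigma}|Dg_\rho(x)|\le C(|g|*\omega_\rho)(x),\qquad \omega_\rho*\omega_\rho\le C\rho^{-\sigma}\omega_\rho .
\end{equation}

Given $A\ge1$, let $\mathcal K$ be the set of kernels $k$ such that $A^{-1}\omega_\rho\le k\le A\omega_\rho$ and, if $\sigma>1$, $|\int zk\,dz|\le A$. These kernels need not be even. The set $\mathcal K$ is convex and weak-$*$ compact. By the minimax theorem, for $G\in L^1(\omega_\rho)$,
\begin{equation}\label{dual}
\cM G:=\sup_{k\in\mathcal K}\int Gk=\inf_q\Big\{\int\Big(A(G-q\cdot z)^+-\frac1A(G-q\cdot z)^-\Big)\omega_\rho+A|q|\Big\}.
\end{equation}
Here and in Sections \ref{sec:bdd}--\ref{sec:rate}, $q\in\RN$ if $\sigma>1$, and $q=0$ if $\sigma\le1$.

An operator is \emph{admissible} if it has the form
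\[
\cL g(x)=\int\big(g(x+z)-g(x)\big)k_x(z)\,dz,\qquad k_x\in\mathcal K\ \text{ for a.e. }x.
\]
No measurability in $x$ will be needed. Since $\int k_x\le C\rho^{-\sigma}$, we have $\cL g\le o(1)$ along points where a bounded function $g$ tends to its essential supremum. We argue at such points as if they were maximum points. Constants may depend on $A$, but never on $\rho$ unless we say so.

For a function $S$ on $\RN\times L^1(\omega_\rho)$, write $S[\phi](x)=S(x,\phi(x+\cdot)-\phi(x))$.

\begin{lemma}\label{lem:model}
Let $\gamma>0$ and $S_t=(1-t)S_0+tS_1$ for $t\in[0,1]$. Suppose that $S_i(\cdot,0)$ is bounded and
\[
S_i(x,G)-S_i(x',G')\le\cM(G-G')+\Xi(G)|x-x'|,\qquad i=0,1,
\]
where $\Xi$ is continuous and bounded on bounded sets. Then $\gamma\phi=S_t[\phi]$ satisfies the comparison principle in $C_b(\RN)$ and has a solution $\phi^t$, which is Lipschitz in $(x,t)$. For a.e. $t$ there is an admissible $\cL$ such that $\phi=\phi^t$ satisfies, a.e. in $x$,
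\[
|\gamma D\phi-\cL D\phi|\le\Xi[\phi],\qquad \gamma\partial_t\phi-\cL\partial_t\phi=S_1[\phi]-S_0[\phi].
\]
\end{lemma}

\begin{proof}
Let $B=A\int\omega_\rho$. The map $\phi\mapsto(B\phi+S_t[\phi])/(B+\gamma)$ preserves order, and it multiplies additive constants by $B/(B+\gamma)$. It is therefore a contraction, which gives existence and comparison. Comparing $\phi^t$ with $\phi^{t'}(\cdot+h)$ gives Lipschitz continuity, with a constant depending on $\rho$ and $\gamma$.

For a.e. $t$, the solution is differentiable at $(x,t)$ for a.e. $x$. At such a point, dominated convergence shows that the derivative $\partial$ in any direction $(e,\tau)\in\R^{N+1}$ satisfies
\[
\gamma\,\partial\phi\le\cM[\partial\phi]+\Xi[\phi]|e|+\tau\big(S_1[\phi]-S_0[\phi]\big).
\]
As a function of $(e,\tau)$, the right-hand side is the support function of a compact convex set. Hence $\gamma D_{x,t}\phi$ belongs to this set, and this provides $k_x$.
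\end{proof}

Now let $\cL$ be admissible, let $\phi$ be bounded and Lipschitz, and set
\[
P=D\phi,\qquad \Gamma(x)=\int|P(x+z)-P(x)|^2\omega_\rho(z)\,dz.
\]
Expanding the square gives
\begin{equation}\label{bern}
\cL|P|^2\ge A^{-1}\Gamma+2P\cdot\cL P .
\end{equation}
Let $\tilde\phi$ be $\phi$ minus a polynomial of degree at most two (at most one if $\sigma\le1$), and let $Q=D\tilde\phi$. We claim that
\begin{gather}
[\phi-\phi_\rho]_x\le C\rho\big((|Q|*\omega_\rho)(x)+\|\cL Q\|_\infty\big),\label{E1}\\
\int_{B_s}\frac{|\delta\tilde\phi_\rho(x,z)|}{|z|^{N+\sigma}}dz\le C\int_{B_{2s}}|Q(x+y)|(\rho+|y|)\,\omega_\rho(y)\,dy\qquad(s\ge\rho).\label{E2}
\end{gather}
For \eqref{E1}, note that $\phi-\phi_\rho$ and $\tilde\phi-\tilde\phi_\rho$ differ by a constant, and that $|\tilde\phi-\tilde\phi_\rho|(\xi)\le C\int_{B_\rho}|Q(\xi+y)||y|^{1-N}dy$. To bound this at $\xi=x$, use the identity $Q(x')\int k_{x'}=\int Q(x'+z)k_{x'}\,dz-\cL Q(x')$ for a.e. $x'\in B_\rho(x)$. For \eqref{E2}, use Taylor's formula when $|z|\le\rho$, and integrate $Q_\rho$ along segments when $|z|>\rho$. Taking $Q=P-P(x)$ and $s=1$ in \eqref{E2}, we get
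\begin{equation}\label{E3}
\|\delta\phi_\rho(x)\|\le C\big(\Gamma(x)^{1/2}+\osc\phi\big).
\end{equation}

\begin{lemma}\label{lem:lip}
Suppose that $\osc\phi\le C_0$ and, for a.e. $x$,
\[
|\cL P(x)|\le C_0\Big(1+\|P\|_\infty+\int|\delta\phi(x,z)|\,\omega_\rho\,dz\Big).
\]
Then there is $C=C(N,\sigma,A,C_0)$ such that $\|P\|_\infty\le C$ if $\rho\le1/C$.
\end{lemma}

\begin{proof}
Assume $M=\|P\|_\infty\ge1$. Since $|\delta\phi|\le CM|z|^{\sigma/2}$, we have $\rho\|\cL P\|_\infty\le CM$. Then \eqref{E1} and \eqref{E3} give $|\cL P|\le C(M+\Gamma^{1/2})$. By \eqref{bern}, $\Gamma(x)\le CM^2$ at a maximum point $x$ of $|P|$. For $\rho\le s\le1$ it follows that
\[
|P(x)|\le|P(x)-P_s(x)|+|P_s(x)|\le Cs^{\sigma/2}M+C/s .
\]
We conclude by fixing $s$ small.
\end{proof}

The next lemma is a variant of \cite[Theorem 5.1]{CS11}, and its proof follows the same idea.

\begin{lemma}\label{lem:locmax}
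Let $m\ge0$ and let $g\in L^1(\omega_1)$ be locally bounded. Suppose that one of the following holds in $B_1\cap\{g>0\}$:
\begin{itemize}
\item[(i)] $M^+g+\beta\Lambda|Dg|\ge-m$ in the viscosity sense, and $g$ is continuous on $\RN$;
\item[(ii)] $\cL g\ge-m$ a.e., with $\cL$ admissible and $\sigma>1$.
\end{itemize}
Then $g\le C(m+\int g^+\omega_1)$ a.e. in $B_{1/2}$.
\end{lemma}

\begin{proof}
We may assume $g=g^+$ and $m+\int g\omega_1\le1$. In case (i) set $\rho=0$. Let $\varphi=t(1-|x|^2)^{-N}$ touch $g$ from above at $x_0\in B_1$. We must bound $t$, so assume $t\ge1$. Put $r=1-|x_0|^2$, so that $g(x_0)=tr^{-N}$.

In $B_{r/8}(x_0)$ we have $|D^j\varphi|\le Ctr^{-N-j}$. In case (ii) we also have $|\int_{B_{r/8}}zk_{x_0}|\le Cr^{1-\sigma}$. The inequality at $x_0$ therefore gives
\[
\int_{B_{r/8}}(\varphi-g)(x_0+z)\,\omega_\rho(z)\,dz\le Ctr^{-N-\sigma}.
\]
Let $0<\vartheta<1/8$. If $\rho\le\vartheta r$, the integral over $B_{\vartheta r}$ is at least $(\vartheta r)^{-N-\sigma}(ct\vartheta^N-C)$. For a fixed small $\vartheta$ this forces $t\le C$. If $\rho>\vartheta r$, then $g(x_0)\int k_{x_0}\le1+\int g(x_0+z)k_{x_0}\,dz$ gives $g(x_0)\le C\rho^{-N}$, and again $t\le C$.
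\end{proof}

\begin{lemma}\label{lem:mean}
Let $m\in\R$ and let $g\in C_b(\RN)$ satisfy $M^+g+\beta\Lambda|Dg|\ge g-g(x)+m$ in $B_\rho(x)$. Then, for every $q$, the function $G(z)=g(x+z)-g(x)-q\cdot z$ satisfies
\[
m\le C\int G^+\omega_\rho-\frac1C\int G^-\omega_\rho+C|q|,\qquad C=C(N,\sigma,\lambda,\Lambda).
\]
\end{lemma}

\begin{proof}
Write $I^\pm=\int G^\pm\omega_\rho$. At points of $B_\rho$ where $G\ge0$ we have $M^+G+\beta\Lambda|DG|\ge m-C|q|$. By Lemma \ref{lem:locmax} and scaling, $G\le h$ in $B_{\rho/2}$ for every $h>C\rho^\sigma(I^++m^-+|q|)$. Since $G(0)=0$, a paraboloid $\zeta=c_0+32h|z|^2/\rho^2$ with $c_0\ge0$ touches $G$ from above in $B_{\rho/2}$ at some $z_1\in B_{\rho/4}$. Extend $\zeta$ by $G^+$ outside $B_{\rho/2}$. Then $\zeta-G\ge G^-$, and hence
\[
m-C|q|\le M^+\zeta(z_1)+\beta\Lambda|D\zeta(z_1)|-\lambda I^-\le Ch\rho^{-\sigma}-\lambda I^- .
\]
Thus $m+\lambda I^-\le C(I^++m^-+|q|)$. This gives the claim for either sign of $m$.
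\end{proof}

\section{Estimates for the Cell Problem}\label{sec:cell}

For $J=(x,p,X)$ and $J'=(x',p',X')$, put $|J|=1+\beta|p|+\|X\|$ and
\[
\dist(J,J')=\|X-X'\|+\beta|p-p'|+(1+\beta|p|)\,d(x-x').
\]

\begin{lemma}\label{lem:cell}
Problem \eqref{cp} is solvable for exactly one constant $\bar F(J)$. It has a solution $w_J$ with $w_J(0)=0$ and the following properties.
\begin{itemize}
\item[(a)] $\|w_J\|_\infty+\epsilon\|Dw_J\|_\infty\le C\epsilon^\sigma|J|$, and $|\bar F(x,0,0)|\le\Lambda$.
\item[(b)] If $u$ is a subsolution of \eqref{eq} and $\varphi\in C_b^2(\RN)$, then $g=u-\varphi-w_J$ satisfies, in the viscosity sense in the variable $\xi$,
\[
M^+g+\beta\Lambda|Dg|\ge u-\bar F(J)-C\dist\big(J,(\xi,D\varphi(\xi),\delta\varphi(\xi))\big)-C\beta\epsilon^{\sigma-1}|J| .
\]
The symmetric statement holds for supersolutions.
\item[(c)] $|\bar F(J)-\bar F(J')|+\epsilon^{-\sigma}\|w_J-w_{J'}\|_\infty\le C\dist(J,J')$, and $\bar F(x,p,X)-\bar F(x,p,X')\le M^+(X-X')$.
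\end{itemize}
\end{lemma}

\begin{proof}
\textit{(a)} Write $w=\epsilon^\sigma|J|W(\xi/\epsilon)$. Then \eqref{cp} becomes a problem on $\TN$ with kernels $\tilde K^{ab}$ satisfying (A1) and with $C$-Lipschitz costs $\tilde l^{ab}(y)$. By Lemma \ref{lem:model} with $S_0=S_1$, the equation
\[
\rho W(y)=\inf_a\sup_b\Big\{\int\delta W(y,z)\tilde K^{ab}(y,z)|z|^{N+\sigma}\omega_\rho(z)\,dz+\tilde l^{ab}(y)\Big\}
\]
has a periodic Lipschitz solution. Let $l_0=\inf\sup\tilde l^{ab}$ and let $\overline W$ be the mean of $W$. Evaluating at the extrema of $W$ gives
\[
\rho\max W+c(\max W-\overline W)\le\max l_0,\qquad \rho\min W-c(\overline W-\min W)\ge\min l_0 .
\]
So $\osc W\le C$, and Lemma \ref{lem:lip} gives $|DW|\le C$. Along a sequence $\rho\to0$, the functions $\rho W$ converge to a constant in $[\min l_0,\max l_0]$, and $W-W(0)$ converge to a viscosity solution. This proves existence and (a).

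\textit{(b)} Let $\zeta\in C_b^2$ be such that $g-\zeta$ has a strict global maximum, which is not approached at infinity. Let $(\xi,\xi')$ maximize
\[
(u-\varphi-\zeta)(\xi)-w_J(\xi')-|\xi-\xi'|^2/2\kappa .
\]
Then $|\xi-\xi'|\le\kappa\|Dw_J\|_\infty$, both equations can be evaluated pointwise, and $\delta u(\xi)\le\delta(\varphi+\zeta)(\xi)+\delta w_J(\xi')$. Moreover $\delta w_J(\xi',z)\ge-C\min\{|z|^2/\kappa,1\}$. Together with the supersolution inequality, this gives $\|\delta w_J(\xi')\|=O(\kappa^{-\sigma/2})$. By (A1), replacing the fast variable $\xi/\epsilon$ by $\xi'/\epsilon$ then costs $O(\kappa^{1-\sigma/2})$. We subtract the two inequalities, use (A1)--(A3) and (a), and let $\kappa\to0$.

\textit{(c)} The same argument shows that $g=w_J-w_{J'}$ satisfies
\[
M^+(\pm g)\ge\pm\big(\bar F(J)-\bar F(J')\big)-C\dist(J,J').
\]
At a maximum point of the periodic function $g$ we have $M^+g\le-c\epsilon^{-\sigma}(\max g-\overline g)$, and similarly for $-g$. This gives the first estimate, and also the uniqueness of $\bar F(J)$. If $J$ and $J'$ differ only in the last entry, the error for $+g$ is at most $M^+(X-X')$, which gives the second estimate.
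\end{proof}

\begin{remark}\label{rem:wp}
The truncation used in (a), with $Du$ replaced by $Du_\rho$, also produces Lipschitz solutions of \eqref{eq} and \eqref{eff} bounded by $\Lambda$. The argument in (b) compares them with any bounded continuous sub- or supersolution.
\end{remark}

\section{Rate of convergence: Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

Fix $\theta$ as in the theorem. Let $\rho=R_0\epsilon$, where $R_0$ is a large constant. By Remark \ref{rem:wp} we may assume that $\epsilon$ is small. Since $\theta\le\sigma$ and $\theta<1$,
\begin{equation}\label{slow}
\rho^\sigma\int d(z)\,\omega_\rho(z)\,dz\le C\rho^\theta .
\end{equation}

\subsection{Removing the fast variable}
For bounded $\psi$ put $J_\psi(x)=(x,D\psi_\rho(x),\delta\psi_\rho(x))$. For $\psi\in W^{1,\infty}(\RN)$ define
\begin{align*}
\Theta(z)&=\|\delta\psi_\rho(x+z)-\delta\psi_\rho(x)\|+\beta|D\psi_\rho(x+z)-D\psi_\rho(x)|,\\
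\cE(\psi,x)&=[\psi-\psi_\rho]_x+\sup_{B_\rho}\Theta+\rho^\sigma\int\Theta\,\omega_\rho+\rho^\theta\big(1+\|\psi\|_{W^{1,\infty}}+\|\delta\psi_\rho(x)\|\big).
\end{align*}
Let $p(G)=-\int G\,D\eta_\rho$, so that $p(\phi(x+\cdot)-\phi(x))=D\phi_\rho(x)$. With $\psi$ ranging over $W^{1,\infty}(\RN)$, define
\begin{align*}
S_1(x,G)&=\inf_\psi\big\{\bar F(x,p(G),\delta\psi_\rho(0))+A\cE(\psi,0)+\cM(G-\psi+\psi(0))\big\},\\
S_0(x,G)&=\sup_\psi\big\{\bar F(x,p(G),\delta\psi_\rho(0))-A\cE(\psi,0)-\cM(\psi-\psi(0)-G)\big\}.
\end{align*}
By Lemma \ref{lem:cell}(c) and \eqref{moll}, the map $v\mapsto u^\epsilon-w_{J_v(\cdot)}(\cdot)$ has Lipschitz constant $CR_0^{-\sigma}$ on $C_b(\RN)$. For large $R_0$ there is thus $v\in C_b(\RN)$ with
\begin{equation}\label{defv}
u^\epsilon(x)=v(x)+w_{J_v(x)}(x).
\end{equation}

\begin{proposition}\label{prop:red}
There are $R_0$ and $A$ such that, for small $\epsilon$, $S_0[v]\le v\le S_1[v]$. Moreover, subsolutions $u$ of \eqref{eff} satisfy $u\le S_1[u]$, and supersolutions satisfy $u\ge S_0[u]$.
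\end{proposition}

\begin{proof}
Fix $x$, $\psi$ and $q$. Put $J=J_\psi(x)$, $\cE=\cE(\psi,x)$ and $g=u^\epsilon-\psi_\rho-w_J$. The oscillation of $\psi_\rho+w_J$ on $B_\rho(x)$ is at most $C\cE$. Recall that $\theta\le\sigma-1$ if $\beta=1$. By Lemma \ref{lem:cell}(b), Lemma \ref{lem:mean} applies to $g$ with $m=u^\epsilon(x)-\bar F(J)-C\cE$.

Let $G(z)=(v-\psi)(x+z)-(v-\psi)(x)-q\cdot z$, $I^\pm=\int G^\pm\omega_\rho$ and $I=I^++I^-$. We have
\[
g-(v-\psi)=(\psi-\psi_\rho)+(w_{J_\psi(\cdot)}-w_J)+(w_{J_v(\cdot)}-w_{J_\psi(\cdot)}).
\]
By Lemma \ref{lem:cell}(c) and \eqref{slow}, the first two terms have seminorm $[\,\cdot\,]_x$ at most $C\cE$. By \eqref{moll}, the last term is bounded at $x+z$ by $C\epsilon^\sigma\big((|G|*\omega_\rho)(z)+|q|\big)$, so its seminorm is at most $CR_0^{-\sigma}(I+|q|)$. For large $R_0$, Lemma \ref{lem:mean} therefore yields
\[
u^\epsilon(x)-\bar F(J)\le CI^+-C^{-1}I^-+C|q|+C\cE .
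\]
Replacing $u^\epsilon(x)$ by $v(x)$ costs at most $C\cE+C\epsilon^\sigma(I+|q|)$. Replacing $D\psi_\rho(x)$ by $Dv_\rho(x)$ in $\bar F(J)$ costs at most $C\beta(\rho^{\sigma-1}I+|q|)$. Hence, for large $A$ and small $\epsilon$,
\[
v(x)\le\bar F(x,Dv_\rho(x),\delta\psi_\rho(x))+A\cE+AI^+-A^{-1}I^-+A|q| .
\]
Taking the infimum over $q$ and $\psi$ and using \eqref{dual}, we get $v\le S_1[v]$. The other inequality is symmetric. For \eqref{eff}, repeat the proof without correctors, using the ellipticity in Lemma \ref{lem:cell}(c).
\end{proof}

The next proposition is the main estimate. It concerns only linear operators.

\begin{proposition}\label{prop:lin}
Let $\cL$ be admissible and $\|\phi\|_{W^{1,\infty}}+\|\cL D\phi\|_\infty\le C_0$. Then there is $\chi\in L^\infty(\RN)$ such that
\[
|\chi|\le C\rho^\theta\quad\text{and}\quad\cE(\phi,x)\le\cL\chi(x)+C\rho^\theta\quad\text{for a.e. }x,
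\]
where $C$ depends only on $N,\sigma,\theta,A,C_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Taking $\psi=0$ gives $S_1(x,0)\le C$. Proposition \ref{prop:red}, applied to the constant subsolution $-\Lambda$ of \eqref{eff}, gives $S_1(x,0)\ge-\Lambda$. Similarly $|S_0(x,0)|\le C$. The kernel $D\eta_\rho$ is bounded by $C\rho^{\sigma-1}\omega_\rho$ and has bounded first moment. So $S_0$ and $S_1$ satisfy the hypotheses of Lemma \ref{lem:model}, with a larger constant in the definition of $\mathcal K$ and with $\Xi(G)=C(1+\beta|p(G)|)$.

Let $\phi^t=S_t[\phi^t]$. By comparison, $|\phi^t|\le C$, and both $v$ and $\bar u$ lie between $\phi^0$ and $\phi^1$. For a.e. $t$, Lemmas \ref{lem:model} and \ref{lem:lip} give $|D\phi^t|+|\cL D\phi^t|\le C$. Taking $\psi=\phi^t(x+\cdot)$ in the definitions of $S_0$ and $S_1$, we find
\[
(1-\cL)\partial_t\phi^t\le2A\,\cE(\phi^t,\cdot).
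\]
With $\chi$ from Proposition \ref{prop:lin}, this gives $(1-\cL)(\partial_t\phi^t+2A\chi)\le C\rho^\theta$. The maximum principle yields $\partial_t\phi^t\le C\rho^\theta$. Integrating in $t$, we obtain $|v-\bar u|+|v-\phi^0|\le C\rho^\theta$.

Finally, $\phi^0$ is bounded and Lipschitz uniformly in $\epsilon$. So \eqref{defv}, \eqref{moll} and \eqref{slow} give
\[
|u^\epsilon-v|\le C\epsilon^\sigma|J_v|\le C\|v-\phi^0\|_\infty+C\epsilon^\sigma|J_{\phi^0}|\le C\rho^\theta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lin} for $\sigma\le4/3$}
We use $P,\Gamma,\tilde\phi,Q$ from Section \ref{sec:bdd}. By \eqref{bern}, $\Gamma\le C(1+\cL|P|^2)$. Hence any term bounded by $C\rho^\theta(1+\Gamma^{1/2})$ already has the required form.

We first estimate $\cE$ for arbitrary $\sigma$. Below, $s$ and $s'$ range over the numbers $2^j\rho$, $j\ge0$. Let $Q^{(s)}$ be the mean of $|Q|$ over $B_s(x)$, and let $W_s=\rho^\sigma\sum_{s'\le\min\{s,1\}}(s')^{1-\sigma}$, so that $W_s\ge\rho$. We claim that
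\begin{equation}\label{Ebound}
\cE(\phi,x)\le C\sum_sW_s\,s^{-\sigma}Q^{(s)}+C\rho\|\cL Q\|_\infty+C\rho^\theta\big(1+\Gamma(x)^{1/2}\big).
\end{equation}
The first and last terms of $\cE$ are covered by \eqref{E1} and \eqref{E3}. The gradient part of $\Theta$ contributes at most $C\beta\rho^{\sigma/2}\Gamma^{1/2}$, and $\sigma/2\ge\sigma-1$.

It remains to treat $\Theta_0(z)=\|\delta\tilde\phi_\rho(x+z)-\delta\tilde\phi_\rho(x)\|$, in which the polynomial cancels. For every increment $y$,
\begin{equation}\label{segment}
|\delta\tilde\phi_\rho(x+z,y)-\delta\tilde\phi_\rho(x,y)|\le|z|\int_0^1|\delta Q_\rho(x+tz,y)|\,dt .
\end{equation}
With \eqref{moll}, this gives $\sup_{B_\rho}\Theta_0\le C\rho(|Q|*\omega_\rho)(x)$. The region $|z|>1$ contributes at most $C\rho^\theta$, by \eqref{moll} and \eqref{slow}. For $s\le2$ and $z\in B_s$, use \eqref{E2} at $x$ and at $x+z$ for $|y|\le s$, and use \eqref{segment} for $|y|>s$. Averaging in $z$ gives
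\[
\frac1{|B_s|}\int_{B_s}\Theta_0\le C\sum_{s'\le4s}(s')^{1-\sigma}\big(Q^{(s')}+Q^{(4s)}\big)+Cs\sum_{s'\ge s}(s')^{-\sigma}Q^{(s')} .
\]
Multiplying by $(\rho/s)^\sigma$ and summing over $s\le2$ proves \eqref{Ebound}.

Now take $Q=P-P(x)$. Then $\|\cL Q\|_\infty\le C_0$ and $\sum s^{-\sigma}(Q^{(s)})^2\le C\Gamma(x)$. Summing geometric series,
\[
\Big(\sum_sW_s^2s^{-\sigma}\Big)^{1/2}\le C\begin{cases}\rho^\sigma,&\sigma<2/3,\\ \rho^{2/3}(1+|\log\rho|)^{1/2},&\sigma=2/3,\\ \rho^{1-\sigma/2},&\sigma>2/3.\end{cases}
\]
If $\sigma\le4/3$, the right-hand side is at most $C\rho^\theta$, because $\sigma-1\le1-\sigma/2$ in this range. The Cauchy--Schwarz inequality in \eqref{Ebound} finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:lin} for $\sigma>4/3$}
Here $\theta<1/3$. For $\rho\le s\le1$, let $\langle g\rangle_{x,s}$ be the mean of $g$ for the probability density proportional to $\omega_s(\cdot-x)$. Define a seminorm on $\RN$ and its singular values by
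\[
|e|_{x,s}=\inf_{\alpha\text{ affine}}\langle|e\cdot P-\alpha|\rangle_{x,s},\qquad b_i(x,s)=\min_{\dim V=N-i+1}\ \max_{e\in V,\,|e|=1}|e|_{x,s}.
\]
Set $b_{N+1}=0$ and $\pi_k=(b_1\cdots b_k)^{1/k}$. By John's theorem there is an orthonormal basis in which $|e|_{x,s}$ is comparable to $(\sum b_i^2e_i^2)^{1/2}$. Comparing the densities gives
\begin{equation}\label{crude}
|e|_{x,s/R}\le CR^N|e|_{x_0,s}\qquad\text{for }R\ge1,\ |x-x_0|\le3s .
\end{equation}

Let $a_{x,s}$ be the first-order Taylor polynomial of $P_s$ at $x$. It is a gradient. Since the map $P\mapsto a_{x,s}$ is a bounded projection onto affine functions, $\langle|e\cdot(P-a_{x,s})|\rangle_{x,s}\le C|e|_{x,s}$. Put
\[
\nu(x,s)=s^\sigma+s^{\sigma-1}\inf_{c\in\RN}\langle|P-c|\rangle_{x,s}.
\]
The bound on the first moments of the kernels, and $\omega_s\le\omega_\rho$, give
\begin{equation}\label{floor}
s^\sigma\|\cL(P-a_{x,s})\|_\infty\le C\nu(x,s),\qquad s^{1-\sigma}\nu(x,s)\le Cs^{\sigma/2}\big(1+\Gamma(x)^{1/2}\big).
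\end{equation}

\begin{lemma}\label{lem:step}
For every $R\ge2$ there is $\kappa>0$ with the following property. Suppose that $R\rho\le s\le1$, and that $b_k\ge\nu$ and $b_{k+1}\le\kappa b_k$ at $(x_0,s)$. Then there is $\chi$ vanishing outside $B_{3s}(x_0)$, with $0\le\chi\le C$, such that a.e.
\[
s^\sigma\cL\chi(x)\ge R^{\sigma-2/3}\,\frac{\pi_k(x,s/R)}{\pi_k(x_0,s)}\,\one_{B_s(x_0)}(x)-C\,\one_{B_{3s}(x_0)}(x).
\]
The constant $C$ does not depend on $R$.
\end{lemma}

\begin{proof}
Rescale so that $x_0=0$ and $s=1$; the operator remains admissible, with $\rho/s$ in place of $\rho$. Put $r=1/R$. We write $o(1)$ for quantities that tend to zero with $\kappa$, for fixed $R$. Use the basis given by John's theorem at $(0,1)$, and write $x=(x',x'')\in\R^k\times\R^{N-k}$. Let $Q=P-a_{0,1}$ and
\[
g=(Q_1/b_1,\dots,Q_k/b_k),\qquad \gamma(x)=(x',g(x))\in\R^{2k}.
\]
Then $\langle|\gamma|\rangle_{0,1}\le C$, and $|\cL\gamma|\le C$ by \eqref{floor}. Lemma \ref{lem:locmax} gives $|\gamma|\le C$ in $B_4$.

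\emph{Step 1: reduction to $k$ variables.} For $x\in B_2$, let $\pi(x)$ be the geometric mean of the singular values of the seminorm $e\mapsto\inf_\alpha\langle|e\cdot g-\alpha|\rangle_{x,r}$ on $\R^k$. Then $\pi(x)\le C$, and we claim that
\begin{equation}\label{minor}
\pi_k(x,r)/\pi_k(0,1)\le C\pi(x)+o(1).
\end{equation}
Indeed, $|e|_{x,r}$ is comparable to $|Te|$ for a matrix $T$ whose columns satisfy $|T_i|\le CR^Nb_i$, by \eqref{crude}. The number $\pi_k(x,r)^k$ is comparable to the largest norm of an exterior product of $k$ columns. For the first $k$ columns this norm is comparable to $\pi(x)^kb_1\cdots b_k$. For any other choice it is at most $CR^{Nk}\kappa\,b_1\cdots b_k$. This proves \eqref{minor}.

Since $Q$ is a gradient, $\partial_jg_i=\partial_iQ_j/b_i$. Moving the derivative onto the density, we get $|\partial_j\langle\gamma\rangle_{x,r}|\le CR^{N+1}\kappa$ in $B_2$ for $j>k$. Choose an $r$-net of the unit ball of $\R^k$ with at most $Cr^{-k}$ points $y$, and put $\gamma_y=\langle\gamma\rangle_{(y,0),r}$.

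Given $x\in B_1$, take $y$ with $|y-x'|\le r$, and write $\langle\cdot\rangle=\langle\cdot\rangle_{(y,x''),r}$. This density is comparable to the one centered at $x$, and $\langle\gamma\rangle=\gamma_y+o(1)$. Let $\Phi$ be convex and $2$-Lipschitz on $\R^{2k}$. Subtracting an affine function that supports $\Phi$ at $\gamma(x)$, and using $k_x\ge c\,\omega_r$, we find
\begin{equation}\label{jensen}
\cL(\Phi\circ\gamma)(x)\ge cr^{-\sigma}\mathcal J\Phi-C,\qquad \mathcal J\Phi:=\langle\Phi(\gamma)\rangle-\Phi(\langle\gamma\rangle).
\end{equation}
Also $\cL(\Phi\circ\gamma)\ge-C$ a.e. in $\RN$.

\emph{Step 2: two convex functions.} By Brenier's theorem \cite{Br}, the gradient of some convex function carries the uniform measure on the unit ball of $\R^{2k}$ to the uniform measure on the points $\gamma_y$. Its Legendre transform $\Phi_1$, taken over that ball, is $1$-Lipschitz and satisfies $|\partial\Phi_1(\gamma_y)|\ge cr^k$ for every $y$. Normalize it by $\Phi_1(0)=1$.

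If $\zeta,\zeta'\in\partial\Phi_1(\gamma_y)$, then $\Phi_1$ lies above the maximum of the two supporting functions. Hence
\[
\mathcal J\Phi_1+o(1)\ge\tfrac12|\zeta-\zeta'|_*,\qquad |\zeta|_*:=\inf_{c\in\R}\langle|\zeta\cdot\gamma-c|\rangle .
\]
The projection of the unit ball of $|\cdot|_*$ onto the last $k$ coordinates has volume at most $C\pi(x)^{-k}$, and its fibers have diameter at most $C/r$. Comparing volumes gives $r^k\le C(\mathcal J\Phi_1+o(1))^{2k}(r\pi(x))^{-k}$, that is,
\[
\mathcal J\Phi_1\ge cr\,\pi(x)^{1/2}-o(1).
\]
Next let $\Phi_2=(1+|\cdot|^2)^{1/2}$. Since $\langle\gamma\rangle$ is bounded, $\Phi_2$ exceeds its tangent plane at $\langle\gamma\rangle$ by at least $ct^2/(1+t)$ at distance $t$. Since $\langle|\gamma-\langle\gamma\rangle|\rangle\ge c\pi(x)$, Jensen's inequality gives $\mathcal J\Phi_2\ge c\pi(x)^2$.

Now $r\pi^{1/2}+\pi^2\ge r^{2/3}\pi$. By \eqref{minor} and \eqref{jensen}, for small $\kappa$ the function $h=(\Phi_1+\Phi_2)\circ\gamma$ satisfies
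\[
\cL h\ge cr^{2/3-\sigma}\frac{\pi_k(x,r)}{\pi_k(0,1)}\one_{B_1}-C .
\]

\emph{Step 3: localization.} We have $1\le h\le M$ in $B_4$, with $M\le C$. Let $0\le\varphi\le1$ be smooth, equal to $0$ in $B_2$ and to $1$ outside $B_3$. Put $\chi=(h-M\varphi)^+\one_{B_4}$. Where $\chi=0$ we have $\cL\chi\ge0$. Where $\chi>0$, which includes $B_1$, the function $h\one_{B_4}-M\varphi$ touches $\chi$ from below, so $\cL\chi\ge\cL h-C$. A fixed multiple of $\chi$ has the required properties.
\end{proof}

To handle the indices $k$ to which the lemma does not apply, we introduce
\[
\Pi(x,s)=\sum_{k=1}^NT^k\pi_k(x,s),\qquad E_s(x)=s^{1-\sigma}\Pi(x,s),
\]
where the number $T\ge1$ is chosen after $R$ and $\kappa$. If $b_{k+1}>\kappa b_k$, then
\[
(T^k\pi_k)^{2k}\le\kappa^{-1}T^{2k^2}(b_1\cdots b_{k-1})(b_1\cdots b_{k+1})\le\kappa^{-1}T^{-2}\,\Pi^{2k},
\]
because $(k-1)^2+(k+1)^2=2k^2+2$. If $b_k<\nu$, then $\pi_k\le b_1^{1-1/k}\nu^{1/k}$. For large $T$, both cases give $T^k\pi_k\le R^{-N-2}\Pi+C_R\nu$ at $(x_0,s)$.

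Cover $\RN$ by balls $B_s(x_0)$ whose triples have bounded overlap. For each ball and each $k$, use Lemma \ref{lem:step} if it applies. Otherwise use the last inequality together with \eqref{crude}. The values of $\Pi(\cdot,s)$ are comparable on each triple ball, and so are those of $\nu(\cdot,s)$. Summing and using \eqref{floor}, we obtain a function $\chi_s$ with $|\chi_s|\le C_Rs$ and
\[
E_{s/R}\le\cL\chi_s+CR^{-1/3}E_s+C_Rs^{\sigma/2}(1+\Gamma^{1/2}),
\]
where $C$ is independent of $R$ and $T$.

Fix $R$ so that $CR^{-1/3}\le R^{-\theta}$. Iterate over $s=R\rho,R^2\rho,\dots$ up to the last value below $1$, where $E_s\le C$. Since $\theta<\sigma/2$, this gives
\[
E_\rho\le\cL\chi+C\rho^\theta(1+\Gamma^{1/2}),\qquad|\chi|\le C\rho^\theta .
\]
Finally, apply \eqref{Ebound} with $Q=P-a_{x,\rho}$. Since $\sigma>1$, we have $W_s\le C\rho$, so the sum is at most $C\rho^{1-\sigma}b_1(x,\rho)\le CE_\rho(x)$. The term $\rho\|\cL Q\|_\infty$ is controlled by \eqref{floor}. This proves Proposition \ref{prop:lin}. \qed

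\section{Optimality: Proof of Theorem~\ref{thm:opt}}\label{sec:opt}

Two ranges are settled by linear examples, in both of which $\bar u=0$. Put $e=\epsilon/2\pi$ and $y=x_1/e$. The solution of $u+(-\Delta)^{\sigma/2}u=\cos y$ has size $e^\sigma$, which settles $\sigma\le2/3$. For $\sigma>1$, the function
\[
-\tfrac12e^{\sigma-1}+e^\sigma\cos y+2^{-\sigma-1}e^{2\sigma-1}\cos2y
\]
solves $u+(-\Delta)^{\sigma/2}u-\sin y\,\partial_1u=\cos y$ up to an error $o(e^{\sigma-1})$. This settles $\beta=1$, $\sigma\le4/3$.

It remains to construct an example without drift for $\sigma>2/3$ and $\theta>\max\{1-\sigma/2,1/3\}$. We build two close functions $u,v$ of one variable. The operator is then chosen so that $u$ is a supersolution of \eqref{eff}, while $v$ plus a corrector is a subsolution of \eqref{eq}. The notation introduced below is local to this section.

\subsection{The profiles}
Fix $0<\alpha<\min\{\sigma/2,2/3\}$ with $1-\alpha<\min\{\theta,\sigma\}$. For a large integer $q$, an integer $\ell\ge2$ and $0<t\le r^3$, set
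\begin{gather*}
m=2^q,\qquad r=m^{-1/\alpha},\qquad b=\frac1{qm},\qquad n=\frac{m^2}q,\qquad\mu=r^{1-\sigma}b,\\
t_k=t\,(rbn)^{\ell-k},\qquad s_k=\mu^kt_k\qquad(0\le k\le\ell).
\end{gather*}
The notation $o(1)$ refers to $q\to\infty$. Constants $C,c$ do not depend on $q$, while $C_q,c_q$ may. None of them depends on $\ell$ or $t$. For large $q$,
\begin{equation}\label{param}
rb\,t_{k+1}=\frac{t_k}n,\qquad \frac{s_{k+1}}{s_k}=\frac{r^{-\sigma}}n\ge2,\qquad q^6r^2m^3=o(1),
\end{equation}
and $rbn=r^{\theta'}$ with $0<\theta'<\min\{\theta,\sigma\}$. The last two relations in \eqref{param} use $\alpha<\sigma/2$ and $\alpha<2/3$, respectively.

A \emph{type} is a pair $(\nu,o)$ with $\nu\in\{0,\pm1,\pm2,\pm4,\dots,\pm m/2\}$, $o\in\frac1{20}\mathbb Z$ and $|o|\le500$. There are $M\le Cq$ types; let $L=M^3$. We assign types $(\nu_j,o_j)$ to the integers $j$, periodically with period $L$, so that the following holds:
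\begin{itemize}
\item[(P)] for every $i\in\mathbb Z$ and every ordered pair of types, there is $j$ such that $j$ and $i-j$ have these types.
\end{itemize}
Such an assignment exists, since a random one fails with probability at most $LM^2(1-M^{-2})^{L/2-1}<1$. With $\{\cdot\}$ denoting the fractional part, put
\begin{gather*}
\varrho=1000r,\qquad c_j=2j\varrho+o_jr,\qquad p_j=2\Big\{\frac{j/L-\nu_j}m\Big\}-1,\\
E(\nu)=(4L\varrho)^2|\nu|(m-|\nu|).
\end{gather*}
The \emph{slots} are the intervals $|\xi-2j\varrho|\le\varrho$ contained in $[-1,1]$. The \emph{plateau} of a slot is the subinterval $|\xi-2j\varrho|\le0.92\varrho$. A slot is \emph{active} if $(2j\varrho)^2+p_j^2\le0.9$.

Choose $T\in C_c^\infty(-1,1)$ with $T(s)=s$ for $|s|\le0.95$. Choose $\zeta\in C_c^\infty(-0.92,0.92)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-0.9,0.9]$. Let $B=2\|T'\|_\infty+4$, and let $U_0\in C_c^\infty(5,30)$ equal $B(\xi-10)$ on $[6,14]$ and $-B(\xi-20)$ on $[16,24]$. Summing over the slots, define
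\begin{align*}
U(\xi)&=U_0(\xi)+\sum_jp_j\varrho\,T(\xi/\varrho-2j),\\
\Psi(\xi)&=\sum_j\zeta(\xi/\varrho-2j)\Big(3-\xi^2-p_j^2-E(\nu_j)+\frac3n\one_{\{j\text{ inactive}\}}\Big).
\end{align*}
Starting from $u_{\ell+1}=v_{\ell+1}=0$, set
\begin{align*}
u_k(\xi)&=U(\xi)+\sum_{j\text{ active}}rb\,u_{k+1}\Big(\frac{\xi-c_j}r\Big),\\
v_k(\xi)&=U(\xi)+t_k\Psi(\xi)+\sum_{j\text{ active}}rb\,v_{k+1}\Big(\frac{\xi-c_j-2t_kp_j}r\Big).
\end{align*}
We call the terms of these sums \emph{copies}. Each is supported within $0.54\varrho$ of the center of its slot. By induction, $u_k$ and $v_k$ are $C$-Lipschitz. On $[-1,1]$ we have $|u_k'|\le B/2-1$ and $u_k=o(1)$. Also by induction,
\begin{equation}\label{close}
\|v_k-u_k-t_k\Psi\|_\infty\le C(b+1/n)\,t_k .
\end{equation}
Finally, put $u=u_0$ and $v=v_0-2.2\,t_0$.

Since $E=o(1)$, we have $\Psi\le2.15$ outside the active plateaus. On the other hand, $\Psi\ge2.25$ on the set
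\[
\mathcal G=\{|\xi|\le0.3:\ |\xi-2j\varrho|\le0.9\varrho\text{ for some }j\text{ with }|p_j|\le0.8\}.
\]
Along each residue class modulo $L$, the numbers $p_j$ run through $m$ equally spaced values. So $\mathcal G$ has density $0.72+o(1)$ in every subinterval of $[-0.3,0.3]$ of length $1/2$. Consequently
\begin{equation}\label{land}
|\mathcal G\cap(e-\mathcal G)|\ge1/5\qquad\text{whenever }|e|\le0.1 .
\end{equation}

\begin{lemma}\label{lem:move}
Let $k<\ell$, let $\xi$ lie in the plateau of an active slot $j$, and let $|\xi-\xi'|\le r$. Suppose that $(\xi-c_j-2t_kp_j)/r$ lies in no active plateau. Then
\[
\delta v_k(\xi,z)-\delta u_k(\xi',z)\ge t_k/(20n)
\]
on a subset of $\{|z|\le CLrm\}$ of measure at least $r/5$.
\end{lemma}

\begin{proof}
Let $\Delta=\xi-\xi'$ and $g=v_k-u_k(\cdot-\Delta)$. Consider a point $c_i+2t_kp_i+r\xi^*$ in the plateau of a slot $i$. By \eqref{param} and \eqref{close}, at this point
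\begin{equation}\label{gformula}
g=p_i\Delta+t_k\Psi+\frac{t_k}n\big(\Psi(\xi^*)+o(1)\big)\one_{\{i\text{ active}\}}+O\big(b|\Delta-2t_kp_i|\big).
\end{equation}
Put $\nu=\nu_j$ and $\Delta'=\Delta-2t_kp_j$. Choose $\nu'=\pm1$ with $\nu'\Delta'\le0$. Choose $i\in\mathbb Z$ and an allowed value $o$ with $|2\xi-2i\varrho-2or|\le r/20$; then $|i-2j|\le2$.

By (P) there is $j_+\in[j+\nu L,\,j+\nu L+L)$ of type $(2\nu,o)$ such that $j_-=i-j_+$ has type $(\nu',o)$. If $2\nu=\pm m$ we read it as $0$, which changes neither $p$ nor $E$. Since $j$ is active, $j_\pm$ are slots and $|p_j|\le0.95$. The definition of $p$ gives $|p_{j_\pm}-p_j|\le C/m$ and
\[
\bar p:=\frac{p_{j_+}+p_{j_-}}2-p_j=\frac1m\Big(\frac{i-2j}L-\nu'\Big),\qquad\text{so that}\quad\bar p\,\Delta'\ge\frac{|\Delta'|}{2m}.
\]
By \eqref{land}, for a set of $z$ of measure at least $r/5$ we have $\xi\pm z\in c_{j_\pm}+2t_kp_{j_\pm}+r\mathcal G$. These $z$ satisfy $|z|\le2L\varrho(|\nu|+2)$. Since $E(\nu)-\frac12E(2\nu)=(4L\varrho\nu)^2$, the terms $-\xi^2-E$ of $\Psi$ contribute to its second difference
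\[
-z^2+E(\nu)-\tfrac12E(2\nu)-\tfrac12E(\nu')\ge-CL^2r^2m\ge-m^{-2}.
\]
The term $-p^2$ contributes at least $-2p_j\bar p-Cm^{-2}$. The cutoff $\zeta$ equals $1$ at $\xi\pm z$, and it can only lower the value at $\xi$. At $\xi\pm z$, either the copy or the term $3/n$ adds at least $(2.25-o(1))t_k/n$. At $\xi$ the copy adds at most $(2.15+o(1))t_k/n$. So \eqref{gformula} gives
\[
\delta g(\xi,z)\ge\Big(\frac1{2m}-Cb\Big)|\Delta'|+t_k\Big(\frac{0.1-o(1)}n-\frac C{m^2}\Big)\ge\frac{t_k}{20n}.\qedhere
\]
\end{proof}

\subsection{A two-point inequality}
Given $x\in\R$, put $\xi_0=x$. As long as $i<\ell$ and $\xi_i$ lies in the plateau of an active slot $j_i$, put $\xi_{i+1}=(\xi_i-c_{j_i}-2t_ip_{j_i})/r$. The last index $k$ is the \emph{depth} of $x$. For $i<k$ let $\hat v_i$ be $v_i$ with its $j_i$-th copy removed, and let $\hat v_k=v_k$. Then
\begin{equation}\label{decomp}
v_0(x+z)=\sum_{i\le k}(rb)^i\,\hat v_i(\xi_i+z/r^i),\qquad\hat v_i=U+t_i\Psi\ \text{ on }[\xi_i-r,\xi_i+r].
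\end{equation}
In particular $|\delta\hat v_i(\xi_i,z)|\le C_q\min\{z^2,1\}$, and the $i$-th term contributes at most $C_q\mu^i$ to $\|\delta v(x)\|$. Here norms are taken in dimension one.

For $i<k$ and $|z|\le30$, each term of index $i'<i$ is quadratic on the relevant interval, with $\hat v_{i'}''=-2t_{i'}$. Hence
\begin{equation}\label{zoom}
\delta v(x,r^iz)=(rb)^i\big(\delta v_i(\xi_i,z)+O(nr^2t_iz^2)\big).
\end{equation}
The same definitions and facts, with $t=0$, apply to $u$ at a point $x'$. We denote the corresponding objects by $\xi_i',j_i',k',\hat u_i$. The analogue of \eqref{zoom} also holds for $i=k'$ if $|\xi_i'|\le2$.

\begin{proposition}\label{prop:two}
There are $0<\lambda_0<\Lambda_0$, independent of $\ell$ and $t$, with the following property. If $x$ has depth $k$, $x'\in\R$ and $Z=\delta v(x)-\delta u(x')$, then
\[
\Lambda_0\|Z^+\|-\lambda_0\|Z^-\|+\Lambda_0d(x-x')\ge v(x)-u(x')+\frac{s_k}{40}-4s_\ell\one_{\{k=\ell\}}.
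\]
\end{proposition}

\begin{proof}
Let $\mathfrak m=\|Z^+\|+d(x-x')$. It is enough to prove
\begin{equation}\label{two}
\|Z\|\le C_q(\mathfrak m+s_k),\qquad\text{and}\qquad s_k\le C_q\mathfrak m\ \text{ if }0<k<\ell .
\end{equation}
Indeed, $|u(x)-u(x')|\le C\mathfrak m$. By \eqref{close}, $(v-u)(x)\le t_0\le s_k$ always, and $(v-u)(x)\le-0.04s_0$ if $k=0$. So it suffices to take $\lambda_0C_q\le0.01$ and $\Lambda_0$ large.

Let $k_*=\min\{k,k'\}$, $k^*=\max\{k,k'\}$, and $\Delta_i=|\xi_i-\xi_i'|$ for $i\le k_*$. For $i<k_*$ we have
\[
\|\delta\hat v_i(\xi_i)-\delta\hat u_i(\xi_i')\|\le C_q(\Delta_i+t_i).
\]
If $j_i=j_i'$, this follows from the Lipschitz bounds, \eqref{close} and \eqref{decomp}. Otherwise $\Delta_i\ge r$ and it is trivial. By \eqref{zoom} and the two slopes of $U_0$,
\begin{equation}\label{beacon}
Z(r^iz)\ge(rb)^i(\Delta_i-Ct_i)\quad\text{on }[7,13]\text{ or on }[17,23],\qquad i<k_* .
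\end{equation}
Different indices $i$ use disjoint sets of increments. Therefore $\sum_{i<k_*}\mu^i(\Delta_i+t_i)\le C(\mathfrak m+s_k)$, which controls the part of $Z$ coming from the indices $i<k_*$. For the rest we distinguish two cases.

\emph{Case 1: $\Delta_{k_*}\le r$.} One of the two sequences stops at $k_*$. So $\xi_{k_*}$ and $\xi'_{k_*}$ are both at distance at least $100r$ from all copies in $u_{k_*}$ and $v_{k_*}$. It follows that $k\le k_*+1$ and
\[
\|\delta v_{k_*}(\xi_{k_*})-\delta u_{k_*}(\xi'_{k_*})\|\le C_q(\Delta_{k_*}+t_{k_*}).
\]
If $k_*=0$, then $\Delta_0\le2\mathfrak m$. Otherwise $\Delta_{k_*}\le C_q(\Delta_{k_*-1}+t_{k_*-1})$. This proves the first bound in \eqref{two}.

Now let $0<k<\ell$. If $\Delta_{k-1}>r$, then $k=k_*$, and \eqref{beacon} gives $\mathfrak m\ge c_q\mu^k\ge c_qs_k$. If $\Delta_{k-1}\le r$, apply Lemma \ref{lem:move} at the index $k-1$. For its increments, $nr^2z^2=o(1/n)$ by \eqref{param}. So \eqref{zoom} gives $\|Z^+\|\ge c_qs_k$.

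\emph{Case 2: $\Delta_{k_*}>r$.} Then $k_*=0$ or $\Delta_{k_*-1}\ge r^2/2$. In both situations $\mathfrak m\ge c_q\mu^{k_*}$, in the second one by \eqref{beacon}.

Let $k_*\le i<k^*$. By \eqref{zoom} and the shape of $U_0$, the second difference at the deeper point, with increment $r^iz$, is at least $(rb)^i$ for $z\in[12,13]$ and at most $-(rb)^i$ for $z\in[7,8]$. By \eqref{decomp}, the second difference at the other point has modulus at most $C_q(rb)^i(r/b)^{i-k_*}$ there. Since $r/b\le1/2$, every such $i$ with $i-k_*\ge C_q$ contributes at least $c\mu^i$ to $\|Z^+\|$. Hence $\sum_{i=k_*}^{k^*}\mu^i\le C_q\mathfrak m$, and both bounds in \eqref{two} follow.
\end{proof}

\subsection{The equation}
From now on $q$ is fixed. We regard $u,v$ as functions of $x_1$, and we place the fast variable in the direction $x_2$. Let $\Sigma_iK$ denote the marginal of a kernel $K$ on the coordinate $z_i$. Let $K_0$ be the multiple of $|z|^{-N-\sigma}$ whose marginals equal $\frac12\lambda_0|s|^{-1-\sigma}$.

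We need a linear map $k\mapsto K[k]$, defined on even functions with $|s|^{1+\sigma}k(s)$ bounded, such that $\Sigma_1K[k]=k$ and $\Sigma_2K[k]=0$. Let $\eta$ be a smooth, compactly supported probability density on $\R^{N-1}$. Take it even in each variable and zero near the hyperplane where the first variable vanishes. Write $\hat z_i$ for $z$ without its $i$-th coordinate, and put
\[
P_1k=\frac{k(z_1)}{(\tau|z_1|)^{N-1}}\,\eta\Big(\frac{\hat z_1}{\tau|z_1|}\Big),\qquad P_2k=\frac{k(z_2)}{|z_2|^{N-1}}\,\eta\Big(\frac{\hat z_2}{|z_2|}\Big).
\]
Then $\Sigma_iP_i=I$. The function $\Sigma_2P_1k$ is smooth away from $0$, with $j$-th derivative $O(\tau^\sigma|s|^{-1-\sigma-j})$. For small $\tau$ we may thus define
\[
K[k]=(I-P_2\Sigma_2)P_1(I-\Sigma_1P_2\Sigma_2P_1)^{-1}k .
\]
This kernel has the required marginals and is even in each variable. It satisfies $|\partial_2^jK[k]|\le C_q|z|^{-N-\sigma-j}$ for $j\le2$. Moreover, if $\tau$ is small, $K[k]\ge-K_0/2$ whenever $\lambda_0/2\le|s|^{1+\sigma}k\le\Lambda_0-\lambda_0/2$. Taking the first supremum below over these $k$, define
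\[
\mathcal P(Z)=\sup_k\int Z\,(K_0+K[k]),\quad \mathcal N(Z)=\sup_{K_1}\int ZK_1,\quad G(Z)=\kappa\int Z\,K[|s|^{-1-\sigma}].
\]
Here $K_1$ ranges over the even kernels with $|K_1|\le K_0/8$ and $\Sigma_1K_1=\Sigma_2K_1=0$. On functions of $z_1$ we have $\mathcal P(Z)=\Lambda_0\|Z^+\|-\lambda_0\|Z^-\|$, with one-dimensional norms.

Let $\chi(s)=\cos2\pi s+\cos(4\pi s+1)$ and $\chi_*(s)=-\int\delta\chi(s,z_2)K_0\,dz$. Fix $\kappa>0$ so that the kernel of $\chi_*G$ is bounded by $K_0/8$. Set
\begin{align}
F_\ell(x,Z)&=\inf_{x'\in\R}\big\{\mathcal P(Z-\delta u(x'))+u(x')+\Lambda_0d(x_1-x')\big\},\nonumber\\
F(x,y,Z)&=F_\ell(x,Z)+\mathcal N(Z)+\chi_*(y_2)G(Z).\label{example}
\end{align}
By Proposition \ref{prop:two}, if $x_1$ has depth $k$,
\begin{equation}\label{Fl}
F_\ell(x,\delta u(x))\le u(x),\qquad F_\ell(x,\delta v(x))\ge v(x)+\frac{s_k}{40}-4s_\ell\one_{\{k=\ell\}}.
\end{equation}
Every $x_1$ is within a bounded distance of a point outside $[-2,31]$, where $\delta u$ and $\delta v$ are bounded in $Y$. So \eqref{Fl} gives $|F_\ell(x,0)|\le C_q$. Also
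\begin{equation}\label{isaacs}
F_\ell(x,Z)=\inf_{Z'\in Y}\{F_\ell(x,Z')+\mathcal P(Z-Z')\}.
\end{equation}
Thus $F$ has the form \eqref{F} and satisfies (A1)--(A3), with constants independent of $\ell$ and $t$.

Adding a function $Z_2$ of $z_2$ to $Z$ adds $\int Z_2K_0$ to $F_\ell$, and leaves $\mathcal N$ and $G$ unchanged. Hence $w=\epsilon^\sigma G(X)\chi(\xi_2/\epsilon)$ solves \eqref{cp}, and $\bar F=F_\ell+\mathcal N$ for every $\epsilon$. By \eqref{Fl}, $u$ is a supersolution of \eqref{eff}.

\begin{lemma}\label{lem:sub}
Let $1/\vartheta$ be a sufficiently large integer, independent of $\ell$. Let $t=\vartheta^{1+\sigma/2}$, $\epsilon=\vartheta r^\ell$ and $g(x_1)=G(\delta v(x_1))$. For large $\ell$, the function
\[
V(x)=v(x_1)+\epsilon^\sigma g(x_1)\chi(x_2/\epsilon)
\]
satisfies $V\le F(x,x/\epsilon,\delta V)$ in $\RN$.
\end{lemma}

\begin{proof}
Put $h=r^\ell$ and $a=(rb)^\ell$, and let $k$ be the depth of $x_1$. Note that $g=\kappa\int\delta v(\cdot,s)|s|^{-1-\sigma}ds$. Let $\mathcal R$ be the even part, in $z$, of
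\[
\epsilon^\sigma\big(g(x_1+z_1)-g(x_1)\big)\chi\big((x_2+z_2)/\epsilon\big).
\]
The computation made for the corrector gives
\begin{equation}\label{FV}
F(x,x/\epsilon,\delta V)=F_\ell(x,\delta v+\mathcal R)+\mathcal N(\mathcal R)+\chi_*G(\mathcal R).
\end{equation}

\emph{The error.} Let $K$ be any kernel appearing in $\mathcal P$ or $G$. Symmetrizing in $z_1$ and integrating by parts twice in $z_2$, we find
\[
\Big|\int\mathcal RK\Big|\le C_q\epsilon^\sigma\int|\delta g(x_1,s)|\min\{1,\epsilon^2/s^2\}\,|s|^{-1-\sigma}ds .
\]
We have $|v^{(j)}|\le C_qah^{-j}$ on $\R$ for $j=2,4$, so $|g''|\le C_qah^{-2-\sigma}$. By \eqref{decomp}, $|v^{(4)}|\le C_qah^{-2}r^{-2k}$ within distance $r^{k+1}$ of $x_1$. So $|g''|\le C_qah^{-2}r^{-k\sigma}$ within half that distance. Since $s_k\ge tar^{-k\sigma}$, we obtain
\begin{equation}\label{err}
\Big|\int\mathcal RK\Big|\le C_q\vartheta^2ar^{-k\sigma}\le C_q\vartheta^{1-\sigma/2}s_k .
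\end{equation}

\emph{The gain.} We always have $\mathcal N\ge0$. Suppose now that $k=\ell$. Let $\xi^\circ$ maximize $U'$ on $[-1,1]$. Then $U'(\xi^\circ)\ge1/2$, while $U'$ has mean zero on each slot. Hence $\int\delta U'(\xi^\circ,s)|s|^{-1-\sigma}ds\le-cr^{-\sigma}$, and the same holds for $v_\ell'$ because $t\le r^3$.

Let $x^\circ$ be the point with the same slots $j_i$ as $x_1$ and with $\xi_\ell=\xi^\circ$. Then $|x^\circ-x_1|\le Ch$. In \eqref{decomp} at $x^\circ$, for $i<\ell$, the function $\hat v_i'$ is bounded and is affine within distance $r$ of $\xi_i$. So these terms contribute $O(b^{\ell-1}r^{-\ell\sigma})$ to $g'(x^\circ)/\kappa$. The last term contributes at most $-cb^\ell r^{-(\ell+1)\sigma}$, and it dominates since $r^\sigma/b=o(1)$.

By the bound on $g''$, we have $g'(x_1+s)\le-c_qah^{-1-\sigma}$ for $s$ in an interval of length $c_qh$ contained in $[-C_qh,C_qh]$. Let $\gamma_1$ equal $1$ on its left half, $-1$ on its right half, and $0$ elsewhere. Then $\int\gamma_1(s)g(x_1+s)\,ds\ge c_qah^{1-\sigma}$.

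The function $\chi$ is neither even nor odd about any point. So, with $y_2=x_2/\epsilon$, there is a $1$-periodic function $\gamma_2$ of mean zero, bounded uniformly in $y_2$, such that
\[
\int_0^1\gamma_2(s)\chi(y_2+s)\,ds=1,\qquad\int_0^1\gamma_2(s)\chi(y_2-s)\,ds=0 .
\]
The even part of $c_qh^{-N-\sigma}\gamma_1(z_1)\gamma_2(z_2/\epsilon)\one_{[0,h]^{N-1}}(\hat z_1)$ is one of the kernels $K_1$. It gives
\begin{equation}\label{gain}
\mathcal N(\mathcal R)\ge c_q\epsilon^\sigma ah^{-2\sigma}=c_q\vartheta^{\sigma/2-1}s_\ell .
\end{equation}

For small $\vartheta$, \eqref{Fl} and \eqref{FV}--\eqref{gain} give $F(x,x/\epsilon,\delta V)\ge v+s_k/80$ at every depth. Finally,
\[
|V-v|\le C_q\epsilon^\sigma\sum_{i\le k}\mu^i\le C_q\epsilon^\sigma s_k/t_0 .
\]
Since $t_0=tr^{\ell\theta'}$ and $\theta'<\sigma$, this is at most $s_k/80$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
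By \eqref{close}, $V-u\ge t_0/25$ at points where $x_1\in\mathcal G$ and $\chi(x_2/\epsilon)=0$. It remains to combine all large $\ell$ in one operator. Let $I_\ell=[R_\ell/2,3R_\ell/2]$. In \eqref{example}, replace $F_\ell$ by
\[
F_\infty(x,Z)=\max\Big\{-\mathcal P(-Z)-C_q,\ \sup_\ell\big(F_\ell(x-R_\ell e_1,Z)-d(\dist(x_1,I_\ell))\big)\Big\},
\]
where $C_q$ is so large that the first entry is below every $F_\ell$. The function $F_\infty(\cdot,0)$ is bounded, and $F_\infty$ satisfies \eqref{isaacs}. So the new operator satisfies (A1)--(A3), and its effective operator is $F_\infty+\mathcal N$ for every $\epsilon$.

Prescribe any bounded sets $Y_\ell\subset Y$. If $R_\ell$ increases fast enough, then $F_\infty(x,Z)=F_\ell(x-R_\ell e_1,Z)$ for $x_1\in I_\ell$ and $Z\in Y_\ell$. We take for $Y_\ell$ the unit neighborhood of all values of $\delta u$ and $\delta V$ in the $\ell$-th construction.

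Let $\varphi\ge0$ be smooth, zero on $[-1/4,1/4]$, and equal to a large constant outside $(-1/2,1/2)$. Translate by $R_\ell e_1$ the functions
\[
V-\varphi(x_1/R_\ell)-t_0/100\qquad\text{and}\qquad u+\varphi(x_1/R_\ell)+t_0/100 .
\]
For large $R_\ell$, in the slab $\{x_1\in I_\ell\}$ they are a classical subsolution of \eqref{eq} with $\epsilon_\ell=\vartheta r^\ell$ and a classical supersolution of \eqref{eff}, respectively. Outside the slab, the first is below $u^{\epsilon_\ell}$ and the second is above $\bar u$. By comparison,
\[
\|u^{\epsilon_\ell}-\bar u\|_\infty\ge t_0/50=c_q\,\epsilon_\ell^{\theta'} .
\]
Since $\theta'<\theta$, the theorem follows.
\end{proof}

\subsection{A discussion on the scope of the examples}
Theorem \ref{thm:opt} gives optimality in the class (A1)--(A3). In the nonlinear examples, the ellipticity ratio depends on $\theta$ and the kernels are not homogeneous in $z$. For homogeneous kernels, Theorem \ref{thm:rate} holds as stated, and the linear examples show that it is optimal when $\theta_*=\sigma$ or $\theta_*=\sigma-1$ (the latter with drift). We do not know whether homogeneity improves the exponent in the other cases. We also leave open the endpoint $\theta=\theta_*$ for $\sigma=2/3$ and for $\sigma>4/3$.

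Finally, (A3) allows costs that are unbounded in the controls. The examples use this only when $\sigma\ge5/3$. If $\sigma<5/3$ we may take $\alpha>\sigma-1$, so that $\mu<1$ and all the sets $Y_\ell$ lie in one ball. Restricting $Z'$ to that ball in the representation \eqref{isaacs} of $F_\infty$ gives an example with bounded costs.

\end{document}
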